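\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{quest}{Question}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Nearly Tight Bounds for Deciding Convergence\\ beyond Polyhedral Seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ matrices do not increase a given seminorm, and that one of their infinite products fails to contract it. We ask how long the period of the shortest periodic product with this property can be. Chevalier, Hendrickx and Jungers answered this question for polyhedral seminorms.

We give a bound for all piecewise analytic seminorms. In dimension $n$, it is a tower of $\lfloor n/2\rfloor-1$ exponentials applied to a polynomial in $m$. For the Euclidean norm, this halves the height of the tower of Lagarias and Wang.

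We prove that our height is optimal up to three levels: the Euclidean norm requires $\lfloor n/2\rfloor-4$ exponentials. A tower of height proportional to $n$ is needed even for two matrices.
\end{abstract}

\section{Introduction}

A switching linear system is stable when all infinite products of its matrices tend to zero. Consensus systems raise the same question modulo an invariant subspace \cite{Jun,BO}. One would like to settle it by examining periodic products only, since each of them reduces to an eigenvalue computation. This is not possible in general \cite{BM}. It becomes possible when the matrices share a sufficiently regular nonincreasing seminorm, and the issue is then the length of the periods that must be examined.

For polyhedral norms, finiteness results go back to Gurvits \cite{Gur} and to Lagarias and Wang \cite{LW}. Chevalier, Hendrickx and Jungers \cite{CHJ} found the optimal bound for every polyhedral seminorm: it is the width of the lattice of pairs of opposite faces of the unit ball. For stochastic matrices of size $n$, it is less than $3^n$. They proposed piecewise analytic seminorms as a direction for further work.

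Much less is known there. Lagarias and Wang proved that a noncontracting periodic product exists for piecewise analytic norms. For $m$ matrices and an ellipsoidal norm on $\R^n$, they bounded its period by $g(n-1)$, where
\[
g(0)=1,\qquad g(d+1)=m^{g(d)}+g(d).
\]
This is a tower of $n-2$ exponentials applied to a polynomial in $m$. Ahmadi and Jungers \cite{AJ} extended finiteness to piecewise algebraic Lyapunov functions, without computing a bound, and pairs of matrices in low dimension are studied in \cite{DHX}. We know of no earlier explicit bound for piecewise analytic norms, and of no earlier lower bound showing that a tower is needed.

\subsection*{Our Contribution}

Write $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$, and let $p(m)$ be the optimal bound on the period for $m$ matrices. For every piecewise analytic seminorm in dimension $n\ge2$, we prove (Theorem~\ref{upper}) that
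\[
p(m)\le \exp_{\lfloor n/2\rfloor-1}(m^{\kappa})\qquad(m\ge2),
\]
where $\kappa$ depends only on the seminorm. For the Euclidean norm and $n\ge8$, we prove (Theorem~\ref{lower}) that
\[
p(m)\ge \exp_{j}\bigl(\lfloor m/6^j\rfloor-2\bigr),\qquad j=\lfloor n/2\rfloor-4,\quad m\ge3\cdot6^j.
\]
The optimal height is therefore $n/2+O(1)$. We also show that $p(2)$ is a tower of height $\Theta(n)$ for the Euclidean norm (Theorem~\ref{two}). For polyhedral seminorms, the exact bound of \cite{CHJ} remains the one to use.

As in \cite{LW}, the upper bound replaces faces by zero sets of analytic functions. The gain comes from shortening a product at both ends, which raises the dimension of these sets by two instead of one. The lower bound shows that two dimensions suffice to gain an exponential. It uses nested counters in the manner of Stockmeyer \cite{Sto}, stored in free groups of rotations as in the quantum automata of Ambainis and Watrous \cite{AW}. The main difficulty is that \emph{all} initial vectors must be controlled, including those that encode no counter value.

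\section{Problem Setting}

Let $\|\cdot\|$ be a seminorm. A matrix $A$ is \emph{nonexpansive} if $\|Ax\|\le\|x\|$ for all $x$. Such a matrix preserves the subspace $\{x:\|x\|=0\}$, so we pass to the quotient. From now on, $\|\cdot\|$ is a norm on $\R^n$ with $n\ge2$, and $\mathcal B$ is its unit ball.

A finite product \emph{contracts} if its operator norm is less than one. An infinite product $\cdots A_2A_1$ is \emph{noncontracting} if no product $A_t\cdots A_1$ contracts. For nonexpansive $P$, the periodic product $\cdots PPP$ is noncontracting exactly when $P$ has spectral radius one.

\begin{quest}
What is the least $p(m)$ such that every set of at most $m$ nonexpansive matrices that has a noncontracting infinite product also has a periodic one, of period at most $p(m)$?
\end{quest}

For polyhedral norms, $p(m)$ is bounded independently of $m$. The rank one construction of \cite{CHJ} shows that no other norm has this property.

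\begin{prop}
If the norm is not polyhedral, then $p(m)\ge m$ for all $m$.
\end{prop}
\begin{proof}
By Straszewicz's theorem, $\mathcal B$ has infinitely many exposed points. Take $m$ of them, $v_i$ for $i\in\mathbb Z/m$, distinct up to sign. Take $b_i$ with $|b_i^\top x|\le1$ on $\mathcal B$ and equality exactly at $\pm v_i$. A product of the matrices $v_{i+1}b_i^\top$ is noncontracting if and only if it uses them in cyclic order.
\end{proof}

\begin{defi}[Piecewise Analytic Norm, after \cite{LW}]
The norm is \emph{piecewise analytic} if there is a real analytic function $f$ on a neighborhood of $\mathcal B$ such that $f=0$ on $\partial\mathcal B$ and $f(0)\ne0$.
\end{defi}

Examples are polyhedral norms, ellipsoidal norms, $\ell_q$ norms with rational $q$, and maxima of finitely many of these.

\section{The General Case}

In this section, the norm is piecewise analytic. We call a set \emph{definable} if it is globally subanalytic, that is, definable in the o-minimal structure $\R_{\rm an}$. We use the dimension theory of such sets, and the fact that the members of a definable family have boundedly many connected components, which again form a definable family \cite{DM}. For a definable subset of $\C^n$, $\dim$ denotes half the real dimension. We refer to \cite{Chi} for complex analytic sets.

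The ball $\mathcal B$ is definable. Indeed, let $Q$ be a small neighborhood of $\mathcal B$ made of finitely many closed boxes. Then $\mathcal B$ is the closure of a union of components of $Q\setminus\{f=0\}$. For small $\varepsilon>0$, the function $f$ extends holomorphically to a neighborhood of the closure of
\[
\Omega=\{x+iy:\|x\|<1+\varepsilon,\ \|y\|<\varepsilon\}.
\]
This set is convex and definable, and every nonexpansive $P$ maps it into itself. We write $Z_P=\{z\in\Omega:f(Pz)=0\}$.

\begin{defi}[Piece]
The set $\Omega$ is a \emph{piece}. If $C$ is a piece and $P$ is nonexpansive, every irreducible component of $C\cap Z_P$ is a piece.
\end{defi}

\begin{lem}\label{piece}
(i) Pieces are definable, and there is an integer $c$, depending only on the norm, such that every $C\cap Z_P$ as above has at most $c$ irreducible components.

(ii) Let $Y=PC$, with $C$ a piece and $P$ nonexpansive. Let $Y'\subseteq Y$ be definable with $\dim Y'=\dim Y$. Then every holomorphic function on $\Omega$ that vanishes on $Y'$ vanishes on $Y$, and $\dim AY'=\dim AY$ for every matrix $A$.
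\end{lem}
\begin{proof}
(i) Intersecting a piece with $Z_P$ either leaves it unchanged or lowers its dimension. Each piece is thus obtained from $\Omega$ in at most $n$ steps. Irreducible components are the closures of the connected components of the regular locus, and this locus is uniformly definable. By induction on the number of steps, the pieces form a definable family. The bound follows.

(ii) Let $e=\dim C$ and $d=\dim Y$. The integer $d$ is the maximal rank of $P$ on the connected manifold $C_{\rm reg}$, and this rank is attained on a dense open set. By upper semicontinuity of fiber dimension, every nonempty fiber of $P|_C$ has dimension at least $e-d$. Hence $C\cap P^{-1}Y'$ has dimension $e$ and contains a nonempty open subset $O$ of $C_{\rm reg}$. The first claim follows from the identity theorem. The second holds because $AP$ attains its maximal rank somewhere on $O$.
\end{proof}

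Now let $x_0,\dots,x_L$ be vectors of norm one with $x_t=A_tx_{t-1}$, where the $A_t$ come from a set of $m\ge2$ nonexpansive matrices. A \emph{window} is an interval $[s,t]\subseteq[0,L]$ with integer ends, and its length is $t-s$. Put $P_{s,t}=A_t\cdots A_{s+1}$, with $P_{t,t}=I$.

We attach a piece $C_{s,t}$ to each window, by increasing $t$ and, for fixed $t$, by increasing $s$. With the convention $C_{t,t-1}=\Omega$, we take for $C_{s,t}$ an irreducible component of $C_{s,t-1}\cap Z_{P_{s,t}}$ such that
\[
x_0\in C_{0,t},\qquad A_sC_{s-1,t}\subseteq C_{s,t}\quad(1\le s\le t).
\]
This is possible: by induction $A_sC_{s-1,t}\subseteq C_{s,t-1}\cap Z_{P_{s,t}}$, and the image of an irreducible set lies in a single component. Put
\[
Y_{s,t}=P_{s,t}C_{s,t},\qquad \delta(s,t)=\dim Y_{s,t}.
\]
Then $x_t\in Y_{s,t}\subseteq Z_I$, $Y_{s-1,t}\subseteq Y_{s,t}$ and $Y_{s,t}\subseteq A_tY_{s,t-1}$. Thus $0\le\delta\le n-1$, and $\delta$ does not increase when the window grows.

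\begin{lem}\label{square}
(i) If $s<t$ and $\delta(s,t)=\delta(s,t-1)$, then $C_{s,t}=C_{s,t-1}$.

(ii) Let $t-s\ge2$ and $\delta(s,t)=d$. If $\delta(s+1,t)>d$ and $\delta(s,t-1)>d$, then $\delta(s+1,t-1)\ge d+2$.
\end{lem}
\begin{proof}
(i) The set $Y'=P_{s,t-1}C_{s,t}$ lies in $Y_{s,t-1}$ and is mapped onto $Y_{s,t}$ by $A_t$. Hence $\dim Y'=\dim Y_{s,t-1}$. The function $f\circ A_t$ vanishes on $Y'$, so it vanishes on $Y_{s,t-1}$ by Lemma~\ref{piece}. This means $C_{s,t-1}\subseteq Z_{P_{s,t}}$.

(ii) Otherwise $\delta(s+1,t-1)=\delta(s+1,t)=\delta(s,t-1)=d+1$. By (i), $C_{s+1,t}=C_{s+1,t-1}$. So $f\circ A_t$ vanishes on $Y_{s+1,t-1}\supseteq Y_{s,t-1}$, and $C_{s,t}=C_{s,t-1}$. Lemma~\ref{piece} now gives
\[
d=\dim A_tY_{s,t-1}=\dim A_tY_{s+1,t-1}=d+1,
\]
a contradiction.
\end{proof}

\begin{thm}\label{upper}
Consider a piecewise analytic norm on $\R^n$ and a set of $m\ge2$ nonexpansive matrices. Define $\ell_n=0$, $\ell_{n-1}=c$ and
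\[
\ell_d=(\ell_{d+1}+1)\bigl((cm)^{\ell_{d+2}+2}+1\bigr)\qquad(0\le d\le n-2).
\]
If some product of length $\ell_0$ does not contract, there is a noncontracting periodic product of period at most $\ell_0$. In particular,
\[
p(m)\le\exp_{\lfloor n/2\rfloor-1}(m^\kappa),
\]
where $\kappa$ depends only on the norm.
\end{thm}
\begin{proof}
The hypothesis provides a trajectory as above with $L=\ell_0$. Suppose that there is no periodic product as stated. We show by descending induction on $d$ that every window of length at least $\ell_d$ has $\delta<d$. For $d=0$, this is absurd.

The case $d=n$ is clear. Let $d<n$, and suppose that $[a,b]$ has length $\ell_d$ and $\delta(a,b)\ge d$. We first find subwindows $[s,t]$ and $[s',t']$ of $[a,b]$ with
\begin{equation}\label{repeat}
t<t',\qquad Y_{s,t}=Y_{s',t'}=:Y,\qquad\dim Y=d.
\end{equation}
If $d=n-1$, two of the $c+1$ subwindows of length zero have the same piece, which gives \eqref{repeat}.

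If $d\le n-2$, put $F=(cm)^{\ell_{d+2}+2}$. The window $[a,b]$ contains $F+1$ disjoint windows of length $\ell_{d+1}$, and each has $\delta=d$ by induction. In each of them, choose a minimal subwindow with $\delta=d$. By Lemma~\ref{square}(ii) and the induction hypothesis for $d+2$, its length is at most $\ell_{d+2}+1$. For a window of length $i$, the set $Y_{s,t}$ is determined by $i$ matrices and $i+1$ choices of components. The number of possible sets is thus at most
\[
\sum_{i\le\ell_{d+2}+1}m^ic^{i+1}\le F,
\]
and \eqref{repeat} follows.

For $t\le u\le b$, we have $d\le\delta(a,b)\le\delta(a,u)\le\delta(s,t)=d$. Lemma~\ref{square}(i) therefore gives $C_{a,t}=C_{a,t'}$. With $P=P_{t,t'}$, we obtain
\[
Y_{a,t}\subseteq Y,\qquad\dim Y_{a,t}=\dim Y,\qquad PY_{a,t}=Y_{a,t'}\subseteq Y.
\]
If $f\circ P^i$ vanishes on $Y$, then $f\circ P^{i+1}$ vanishes on $Y_{a,t}$, and hence on $Y$ by Lemma~\ref{piece}. Consequently $f(P^ix_t)=0$ for all $i$. Since $f(0)\ne0$, the powers of $P$ do not tend to zero. This is a noncontracting periodic product of period at most $\ell_d\le\ell_0$, contrary to our assumption.

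Finally, $\ell_n$ and $\ell_{n-1}$ do not depend on $m$, so $\ell_{n-2}$ and $\ell_{n-3}$ are polynomial in $m$. Every two further steps add one exponential. Thus $\ell_{n-i}\le\exp_{\lfloor i/2\rfloor-1}(m^\kappa)$ for $2\le i\le n$ and a suitable $\kappa$.
\end{proof}

When $f$ is a polynomial of degree $q$, the proof works with $\Omega=\C^n$, and B\'ezout's inequality allows $c=q^n$.

\section{The Euclidean Norm}

We now show that the height in Theorem~\ref{upper} is nearly optimal. Throughout this section, the norm is Euclidean. We first build matrices whose order of use is constrained by a graph, and later remove the graph.

A nonexpansive matrix is \emph{stable} if it has no eigenvalue of modulus one, and \emph{unstable} otherwise. It is \emph{simple} if its eigenvalues of modulus one are all simple. Their eigenvectors, which may be complex, are called \emph{peripheral}. Along the trajectory of a peripheral eigenvector of a product, the norm is constant. So every orthogonal projection among the factors fixes the vector to which it is applied.

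\begin{lem}\label{generic}
Let $P(\omega)$ be nonexpansive and depend analytically on a parameter in a connected analytic manifold. If $P(\omega)$ is stable for one $\omega$, it is stable for almost every $\omega$. The same holds for simplicity.
\end{lem}
\begin{proof}
Let $\chi$ be the characteristic polynomial and $\chi^*$ its reversal. Their common roots are exactly the eigenvalues of modulus one. Stability fails when $\chi,\chi^*$ have a common root, and simplicity fails when $\chi,\chi',\chi^*$ have one. Since $\chi$ is monic, both are algebraic conditions on the entries of $P$.
\end{proof}

\begin{defi}[Network]
A \emph{network} is a finite directed multigraph whose edges $e$ carry nonexpansive labels $A_e$ of a common size, called its dimension. Each edge is either a \emph{tick}, whose label must be orthogonal, or a \emph{gate}. The endpoints of ticks are the \emph{inner} vertices.

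A \emph{word} is a nonempty finite sequence of edges, not necessarily a walk. It is stable or simple if the product of its labels, taken from right to left, is. A \emph{cycle} is a closed walk. A cycle is \emph{$N$-timed} if it contains a gate, and every gate entering an inner vertex is followed by exactly $N$ ticks and then by a gate.
\end{defi}

\begin{defi}
An \emph{$(N,T)$-network} is a network in which
\begin{itemize}
\item[(P1)] some $N$-timed cycle is unstable;
\item[(P2)] every unstable cycle containing a gate has length at least $T$;
\item[(P3)] every walk made of ticks is simple.
\end{itemize}
It is \emph{robust} if every word is simple.
\end{defi}

A \emph{change of bases} assigns an orthogonal matrix $O_q$ to each vertex, and replaces the label $A_e$ of an edge $q\to q'$ by $O_{q'}A_eO_q^{-1}$. It conjugates the product of each cycle, so it preserves (P1) and (P2).

\subsection{Trading Two Dimensions for an Exponential}

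We need two preliminary lemmas.

\begin{lem}\label{frames}
Let $k\ge7$ and let $\mathcal Z$ be a countable set of nonzero vectors of $\C^k$. Consider finitely many orthogonal $k\times k$ matrices, each with distinct eigenvalues. There is an orthonormal pair $\phi_1,\phi_2\in\R^k$ and, for each of these matrices $A$, an orthonormal triple $\psi_1,\psi_2,\psi_3\in\R^k$, such that
\begin{itemize}
\item the triple is orthogonal to $\phi_1,\phi_2,A^{-1}\phi_1,A^{-1}\phi_2$;
\item $\phi_1^\top z\ne0$ and $\psi_1^\top z\ne0$ for all $z\in\mathcal Z$.
\end{itemize}
\end{lem}
\begin{proof}
Fix $z$ and $B=A^{-1}$. We claim that $v,Bv,v',Bv',z$ are independent over $\C$ for some real $v,v'$, and hence for almost all. Let $u$ be a real cyclic vector of $B$, and let $V$ be the complex span of $u,Bu,B^2u,B^3u$. This space contains no eigenvector of $B$, since $u,\dots,B^4u$ are independent. It therefore cannot contain all the vectors $B^{-i}z$ with $i\ge0$. If $z\notin B^iV$, take $v=B^iu$ and $v'=B^{i+2}u$.

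Choose $v,v'$ that work for all $z$ and $A$, with $v^\top z\ne0$ for all $z$, and orthonormalize them. For each $A$, the real orthogonal complement of $v,Bv,v',Bv'$ has dimension $k-4\ge3$ and is orthogonal to no $z\in\mathcal Z$. Take a generic unit vector $\psi_1$ in it, and complete it to a triple.
\end{proof}

\begin{lem}\label{free}
Let $d\in\{3,4\}$ and let $H$ be a nontrivial element of the free group on two generators. There are pairs in $SO(d)$, arbitrarily close to $(I,I)$, at which the value of $H$ has the following property: if $\eta\in\C^d$ and $\eta_d=(H\eta)_d=0$, then $\eta_1=0$.
\end{lem}
\begin{proof}
The group $SO(3)$ contains a free group of rank two \cite{Wag}. So $H$ is not scalar at some pair in $SO(d)$, and after conjugation $H^{-1}e_d\ne\pm e_d$. By analyticity, this also holds at pairs arbitrarily close to $(I,I)$. Conjugating such a pair by a rotation that fixes $e_d$, we can arrange that $H^{-1}e_d$ and $e_d$ span the same plane as $e_1$ and $e_d$.
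\end{proof}

The next lemma simulates $2^N-1$ ticks with an $N$-bit counter.

\begin{lem}\label{step}
Let $k\ge7$ be odd and $N\ge2$. Every $(2^N-1,T)$-network of dimension $k$ yields an $(N,T)$-network of dimension $k+2$, in which each old gate is kept and each old tick is replaced by six ticks and three gates. If the old network is robust, the new one is robust after a change of bases.
\end{lem}
\begin{proof}
\emph{Construction.} By (P3), the products of old cycles of ticks have countably many eigenlines in total. Apply Lemma~\ref{frames} to the labels of the old ticks, with one vector from each of these lines. Write $\R^{k+2}=\R^k\oplus\R a\oplus\R b$ with $a,b$ orthonormal, and put $\Pi_a=I-aa^\top$, $\Pi_b=I-bb^\top$.

For each old tick label $A$, choose orthogonal matrices $W_1,W_2$ whose first seven columns are respectively
\[
(\phi_1,\phi_2,a\mid\psi_1,\psi_2,\psi_3,b),\qquad
(A^{-1}\phi_1,A^{-1}\phi_2,a\mid\psi_1,\psi_2,\psi_3,b).
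\]
Each can be taken to be a product of at most seven reflections. We call the first three coordinates in these bases the \emph{first register}, and the next four the \emph{second register}. For $g\in SO(3)$, $h\in SO(4)$ and $M\in SO(k-5)$, put
\[
[g,h,M]_i=W_i(g\oplus h\oplus M)W_i^{-1},\qquad[g]=[g,I,I]_1.
\]
The matrix $[g]$ does not depend on $A$, and
\begin{equation}\label{ident}
[I,h,I]_1=[I,h,I]_2,\qquad(A\oplus I_2)[g,I,I]_2=[g](A\oplus I_2).
\end{equation}

The construction has a parameter
\[
\omega=(g_0,g_1,h_0,h_1,\theta)\in SO(3)^2\times SO(4)^2\times\R,
\]
and we write $\omega_0=(I,I,I,I,0)$. Let $M=M(\theta)$ be the direct sum of the plane rotations of angles $\theta,2\theta,\dots,\frac{k-5}2\theta$.

Keep all old vertices. An old gate $e:q\to q'$ receives the label $A_e\oplus0$, multiplied on the right by $[g_1^{-N}]$ if $q$ was inner, and on the left by $[g_0^N]$ if $q'$ was inner. An old tick $q\to q'$ with label $A$ is replaced by three new vertices $r_1,r_0,r_2$ and the following edges:
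\[
\begin{array}{lll}
\text{entry gate}&q\to r_1&\Pi_b\\
\text{tick}&r_1\to r_1&[g_1^{-1},h_0,M]_1\\
\text{tick}&r_1\to r_0&[g_0^{-1},h_1,M]_1\\
\text{two ticks }(\alpha=0,1)&r_0\to r_0&[g_\alpha^{-1},h_\alpha,M]_1\\
\text{middle gate}&r_0\to r_2&\Pi_a[I,I,M^{-N}]_1\\
\text{two ticks }(\alpha=0,1)&r_2\to r_2&[g_\alpha,h_\alpha^{-1},M]_2\\
\text{exit gate}&r_2\to q'&(A\oplus I_2)\Pi_b[I,I,M^{-N}]_2.
\end{array}
\]
We call $\{r_1,r_0\}$ and $\{r_2\}$ the two \emph{phases}. A passage from $q$ to $q'$ through them is a \emph{round}.

For a binary string $u=u_1\dots u_s$, with least significant bit first, put
\[
g_u=g_{u_1}\cdots g_{u_s},\qquad h_u=h_{u_s}\cdots h_{u_1}.
\]
The first phase adds one to a binary number, with $r_1$ recording a carry. Its walks from $r_1$ to $r_0$ have products $[g_u^{-1},h_{u^+},M^{|u|}]_1$, where $u$ is any string containing a zero and $u^+$ is the next string of the same length. The walks of the second phase have products $[g_v,h_v^{-1},M^{|v|}]_2$, where $v$ is any string. A round is thus described by a pair $(u,v)$.

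\smallskip
\emph{Proof of (P1).} Let $x\in\C^k$, $|u|=N$ and $v=u^+$. By \eqref{ident}, the round $(u,v)$ acts as
\[
[g_u]x\ \longmapsto\ [I,h_{u^+},I]_1x\ \longmapsto\ [g_{u^+}]Ax,
\]
where the middle term is the vector after the middle gate. All three projections act trivially.

Take an unstable $(2^N-1)$-timed old cycle. Replace each run of $2^N-1$ ticks by the rounds that count from $0\dots0$ to $1\dots1$. The factors added to the old gates create and erase these two strings. The new cycle is $N$-timed and retains the eigenvalue of modulus one, for every $\omega$.

\smallskip
\emph{Proof of (P3).} Choose $\omega_1$ with $g_0=g_1$ and $h_0=h_1$, such that the angle of $g_0$, the two angles of $h_0$, $\theta$ and $\pi$ are rationally independent. A walk of ticks stays in one phase. At $\omega_1$, its product is a power of a single matrix and has distinct eigenvalues. By Lemma~\ref{generic}, (P3) holds for almost every $\omega$.

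\smallskip
\emph{Proof of (P2).} A new cycle $\gamma'$ that contains a gate consists of rounds and old gates. It thus projects to an old cycle $\gamma$, which is no longer than $\gamma'$. Started at an old vertex, it has product $P\oplus0$ at $\omega_0$, where $P$ is the product of $\gamma$. If $\gamma$ is stable, then $\gamma'$ is stable for almost every $\omega$. Since there are countably many cycles, it remains to show that $\gamma'$ is stable for some $\omega$ when $\gamma$ consists of ticks only.

Let $(u^i,v^i)$ be the rounds of $\gamma'$, indexed cyclically. A counter cannot increase all the way around a cycle. So for some $i$, either $v^i\ne(u^i)^+$ or $u^{i+1}\ne v^i$. Suppose that $\gamma'$ is unstable for every $\omega$, and follow the trajectory of a unit peripheral eigenvector.

In the first case, put $H=h_{v^i}^{-1}h_{(u^i)^+}$. Let $\eta$ be the content of the second register at the start of round $i$. The entry gate forces $\eta_4=0$, and the exit gate forces $(H\eta)_4=0$. By Lemma~\ref{free}, we get $\eta_1=0$ along a sequence $\omega\to\omega_0$. By compactness, the vectors at the start of round $i$ have a limit point $z$ of norm one. It is an eigenvector of the product of $\gamma$, started at this round, and $\psi_1^\top z=0$. This contradicts the choice of $\psi_1$.

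In the second case, put $H=g_{u^{i+1}}^{-1}g_{v^i}$. Let $\xi$ be the content of the first register, in the basis $W_2$, just after the middle gate of round $i$. This gate and the next middle gate force $\xi_3=(H\xi)_3=0$. So $\xi_1=0$ along a sequence $\omega\to\omega_0$. At the start of round $i+1$, the first register contains $g_{v^i}\xi$, whose first coordinate tends to zero. In the limit, we obtain an eigenvector $z$ of an old cycle of ticks with $\phi_1^\top z=0$, again a contradiction.

\smallskip
\emph{Robustness.} Assume that the old network is robust, and add the matrices $O_q\in SO(k+2)$ of a change of bases to the parameters. By Lemma~\ref{generic}, it suffices to find, for each word, one value of the parameters at which it is simple.

Suppose first that the word contains only ticks, and take $\omega=\omega_1$. All tick labels then have the same spectrum, so they are conjugate in $SO(k+2)$, since $k+2$ is odd. A change of bases that is constant on each phase makes them equal. The product is then a power of one of them, and it is simple.

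Suppose next that the word contains a gate, and take $\omega=\omega_0$. Let $R$ be the rotation of one radian in the plane of $a,b$, and let $D\in SO(k)$. Take $O_q$ equal to $I$ at old vertices, to $D\oplus R$ on first phases, and to $(D\oplus R)^2$ on second phases. The ticks have label $I$ and the old gates have labels $A_e\oplus0$. The entry, middle and exit gates have labels
\[
D\oplus(Ra)a^\top,\qquad D\oplus(R^2b)(Rb)^\top,\qquad AD^{-2}\oplus a(R^2a)^\top.
\]
The $2\times2$ block of the product is stable. Indeed, it is zero if an old gate occurs. Otherwise it is a product of rank one matrices, in which the output direction of a gate is parallel to the input direction of the next only when an exit gate is followed by an entry gate. This cannot happen at every junction of a cyclic sequence.

It remains to make the $k\times k$ block simple. If the word contains an exit gate or an old gate, take $D=I$; the block is then the product of an old word. Otherwise the block is a positive power of $D$, and we take $D$ with all positive powers simple.
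\end{proof}

\subsection{A Matching Lower Bound}

\begin{lem}\label{iterate}
For $j\ge0$ and $N\ge2$, there is a network of dimension $2j+7$, with at most $(N+1)6^j$ edges, such that every word is simple, some cycle is unstable, and every unstable cycle has length at least $\exp_j(N-1)$.
\end{lem}
\begin{proof}
Put $N_0=N$, $N_{i+1}=2^{N_i}-1$ and $T=N_j$. Since $N_{i+1}-1\ge2^{N_i-1}$, we have $T\ge\exp_j(N-1)$.

We start from a variant of an example in \cite{LW}. Let $D\in SO(7)$ have all its positive powers simple, and let $x$ be a unit vector not fixed by $D$. Take one vertex, a tick with label $D$, and a gate with label $x(D^Tx)^\top$. A cycle containing a gate is unstable exactly when consecutive gates are separated by $T$ ticks. Every word has rank at most one or is a power of $D$. This is therefore a robust $(T,T)$-network.

After $j$ applications of Lemma~\ref{step}, we have a robust $(N,T)$-network with $6^j$ ticks and $1+3(6^j-1)/5\le6^j$ gates. Replace each inner vertex by copies numbered $0,\dots,N$. Let ticks increase this number by one, and let gates enter copy $0$ and leave copy $N$. The cycles that remain are the $N$-timed ones, so (P1) and (P2) give the result.
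\end{proof}

\begin{thm}\label{lower}
Let $n\ge8$, $j=\lfloor n/2\rfloor-4$ and $m\ge3\cdot6^j$. For the Euclidean norm on $\R^n$,
\[
p(m)\ge\exp_j\bigl(\lfloor m/6^j\rfloor-2\bigr).
\]
\end{thm}
\begin{proof}
Apply Lemma~\ref{iterate} with $N=\lfloor m/6^j\rfloor-1$, and put $k=2j+7$. We remove the graph at the cost of one dimension. Let $\iota:\R^k\to\R^{k+1}$ be the inclusion. For each vertex $q$, put $\iota_q=O_q\iota$ with $O_q\in SO(k+1)$. To each edge $e:q\to q'$, associate the nonexpansive matrix
\[
B_e=\iota_{q'}A_e\iota_q^\top.
\]
Along a cycle, the products of the $B_e$ and of the $A_e$ have the same nonzero eigenvalues. We claim that, for almost every choice of the $O_q$, the product of the $B_e$ along any other word is stable.

Such a word, read cyclically, has a junction where an edge ends at $q$ and the next starts at $q'\ne q$. Rotate the word so that it starts at this junction, and let $P$ be the product of its labels $A_e$. Since $P$ is simple, there is a real unit vector $\mu$ with $\mu^\top z\ne0$ for every peripheral eigenvector $z$ of $P$.

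Let $O_q$ be the quarter turn in the plane of $\mu$ and $e_{k+1}$, and take the identity at all other vertices. Each matrix $\iota_{v'}^\top\iota_v$ is then $I$ or $I-\mu\mu^\top$, and it is the latter at the chosen junction. The product of the $B_e$ thus has the same nonzero eigenvalues as the matrix obtained from $P$ by inserting these projections. A peripheral eigenvector of that matrix would be a peripheral eigenvector of $P$ orthogonal to $\mu$. There is none, and Lemma~\ref{generic} proves the claim.

The noncontracting periodic products of the $B_e$ therefore come exactly from the unstable cycles. There are at most $m$ matrices, of size $2j+8$. If $n$ is odd, we add a zero row and column.
\end{proof}

\subsection{Two Matrices}

Theorem~\ref{lower} uses exponentially many matrices. Two suffice if we allow a constant factor in the dimension.

\begin{thm}\label{two}
There is an absolute constant $\beta>0$ such that, for the Euclidean norm on $\R^n$ and all large $n$,
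\[
p(2)\ge\exp_{\lfloor\beta n\rfloor}(1).
\]
\end{thm}
\begin{proof}
Repeat the construction of Lemma~\ref{iterate} with $N=2$, without requiring robustness. After each use of Lemma~\ref{step}, change bases by $W_1^{-1}$ on first phases and by $W_2^{-1}$ on second phases. This preserves (P3) and leaves at most six distinct tick labels at each stage. Call the final network $\mathcal N$. It has dimension $k=2j+7$, it has an unstable cycle, and all its unstable cycles have length at least $\exp_j(1)$.

\smallskip
\emph{Step 1: six generators.} Each label created in Lemma~\ref{step} is a product of boundedly many reflections, coordinate projections and blocks $M(\theta)$ or $M(-N\theta)$, and of at most one old label. Each of these blocks is a product of $O(k^2)$ copies of one plane rotation, conjugated by permutations, and a plane rotation is a product of two reflections. As there are at most six tick labels, each stage uses boundedly many reflections. The two initial labels are also products of boundedly many reflections and coordinate projections.

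All labels of $\mathcal N$ are thus products of permutations, coordinate projections and matrices $I-2v_iv_i^\top$, for a list $v_1,\dots,v_r\in\R^k$ with $r=O(j)$. Each $v_i$ is a unit vector or zero. Allowing zeros gives the factorizations a shape that does not depend on the numerical values, and lets us take $K=k+r$ to be any sufficiently large fixed multiple of $j$.

We store the list in a single matrix, using the idea of exact amplitude amplification \cite{BHMT}. Put $\varphi=\pi/(4r)$. Since $r\sin^2\varphi<1$, there are $w_i\in\R^r$ such that the vectors $u_i=(v_i\sin\varphi,w_i)\in\R^K$ are orthonormal. Let $U$ be an orthogonal matrix with $i$th column $u_i$, and let $J=I_k\oplus(-I_r)$.

If $v_i\ne0$, the matrix $J(I-2u_iu_i^\top)$ rotates the plane of $(v_i,0)$ and $(0,w_i)$ by $2\varphi$, and agrees with $J$ on the orthogonal complement. Its power of exponent $2r$ therefore preserves $\R^k$ and acts on it as $I-2v_iv_i^\top$. The last statement also holds if $v_i=0$. Moreover, $I-2u_iu_i^\top$ is the conjugate by $U$ of the $i$th sign change.

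Hence each $A_e\oplus0$ is a product of polynomially many copies of six \emph{generators}: $U$, $U^{-1}$, a cyclic shift of the coordinates, a transposition of adjacent coordinates, a sign change and a coordinate projection.

\smallskip
\emph{Step 2: a machine with linear memory.} A vertex or edge at one stage is specified by a vertex or edge of the previous stage and a symbol from a fixed alphabet. So the vertices and edges of $\mathcal N$ have codes of length $O(j)$. Unwinding the code of an edge gives its endpoints and its sequence of generators, in polynomial time and space $O(j)$.

There is therefore one nondeterministic Turing machine, independent of $j$, that behaves as follows on $K$ cells. From its home state, it clears its work space and checks that the tape holds the code of a vertex. It guesses an outgoing edge, emits the generators of that edge, writes the code of the next vertex and returns home. It blocks if a check fails. Each step emits a generator or $I$.

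On a separate track we add a $K$-bit counter, which is incremented at every step, is reset on leaving the home state, and blocks the machine on overflow. Every cycle of configurations, reachable or not, then visits the home state. For large $j$, no overflow occurs while an edge is processed. Thus each cycle of configurations emits the product of a cycle of $\mathcal N$ that is no longer, and some power of every cycle of $\mathcal N$ arises in this way.

\smallskip
\emph{Step 3: a network of bounded size.} Configurations are strings of length $K$ over a fixed alphabet. A fixed finite automaton, reading two configurations side by side, accepts when the second follows from the first. Its accepting state determines the emitted matrix $G$.

Assign free generators $g_\alpha\in SO(3)$ to the letters. Choose a unit vector $\xi$ off the axes of all nontrivial elements of the group they generate, so that none of these elements maps $\xi$ to $\pm\xi$. Let $S$ be the nilpotent shift $e_i\mapsto e_{i+1}$ on $\R^{2K}$, let $R$ be the plane rotation of one radian, and put $E=e_1(R^Ke_1)^\top$.

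Form a network on $\R^{2K}\otimes\R^2\otimes\R^3\otimes\R^3$ whose vertices are the states of the automaton and one more vertex $*$. Its edges are:
\[
\begin{array}{ll}
\text{a transition reading }(\alpha,\alpha')&S\otimes R\otimes g_\alpha^{-1}\otimes g_{\alpha'}\\
\text{accepting state}\to *&(G\oplus0)(S^\top)^K\otimes E\otimes\xi\xi^\top\otimes I\\
*\to*,\text{ one for each letter }\alpha&S\otimes R\otimes g_\alpha\otimes g_\alpha^{-1}\\
*\to\text{initial state}&(S^\top)^K\otimes E\otimes I\otimes\xi\xi^\top.
\end{array}
\]
A cycle is unstable exactly when all four tensor factors of its product are. Since $S$ is nilpotent, an unstable cycle alternates between passes through the automaton and passes at $*$. The second factor is unstable exactly when each pass has $K$ letters. The last two are unstable exactly when each pass at $*$ spells, in reverse, both the string just written and the string read next. Under these conditions we have a cycle of configurations, and the first factor is the product of the emitted matrices, padded with zeros.

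This network therefore has an unstable cycle, and all its unstable cycles have length at least $\exp_j(1)$. Its dimension is $36K$, and its number $\nu$ of edges does not depend on $j$.

\smallskip
\emph{Step 4: two matrices.} We use a variant of a standard block construction \cite{JB}. Replace each vertex by a directed path with identity labels, having one node for each incoming edge, followed by one node for each outgoing edge. This gives $2\nu$ nodes. Let $B_0$ and $B_1$ be the block adjacency matrices of the path edges and of the original edges, with the labels as blocks.

Each has at most one nonzero block in every block row and column, so both are nonexpansive. An unstable cycle gives an unstable product of $B_0,B_1$. Conversely, an unstable product of length $t$ gives an unstable cycle of length at most $2\nu t$. Hence $p(2)\ge\exp_j(1)/(2\nu)$ in dimension $72\nu K=O(j)$, and in all larger dimensions by padding with zeros.
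\end{proof}

These bounds apply to consensus with signed weights. Identify $\R^n$ with $\mathbf 1^\perp\subset\R^{n+1}$, and extend $B_0,B_1$ by fixing $\mathbf 1$. We obtain two matrices of Euclidean norm one, with all row and column sums equal to one. Some periodic switching sequence prevents consensus, but none whose period is below a tower of height proportional to $n$. With nonnegative weights, periods below $3^{n+1}$ would suffice \cite{CHJ}.

\section*{Conclusion}

We have bounded the period of a shortest noncontracting product for all piecewise analytic seminorms. The optimal bound is a tower of height $n/2+O(1)$ in the number of matrices. For the Euclidean norm, the height stays proportional to $n$ even for two matrices.

Two questions remain open. We have not determined the exact height, which lies between $\lfloor n/2\rfloor-4$ and $\lfloor n/2\rfloor-1$; the gap comes from starting our construction in dimension seven. For a fixed number of matrices, we do not know whether the constant of proportionality is also $1/2$.

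\end{document}
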